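\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\sloppy

\title{Bounded common fundamental domains for many lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any finite number of lattices in $\RR^d$ with equal volumes and a direct sum have a bounded, Jordan measurable, common fundamental domain. When $d\ge2$ this applies to almost every $n$-tuple of lattices of volume one, for every $n$. For two lattices no condition on the sum is needed. This strengthens a theorem of Grepstad and Kolountzakis, and it cannot be strengthened further to finite unions of polytopes. In the opposite direction, the rotations of $\ZZ^2$ by $0^\circ$, $30^\circ$ and $60^\circ$ have no bounded measurable common fundamental domain, and there are five lattices in $\RR^4$ which have a measurable common fundamental domain but no bounded measurable one.
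\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Steinhaus tiling problem}

A \emph{fundamental domain} of a lattice $L\subseteq\RR^d$ is a set which meets each coset of $L$ exactly once. We say that a measurable set \emph{tiles} with $L$ if it does so for almost every coset. Steinhaus asked whether one set can be a fundamental domain of all rotations of $\ZZ^2$. Jackson and Mauldin \cite{JM} constructed such a set. Whether a measurable set can tile with all these lattices is, as far as we know, still open, but such a set cannot be bounded \cite{Beck,K96,KW}. We will see that three rotations already rule out bounded measurable sets, while any finite number of generic rotations do not.

\subsection{Common fundamental domains for finitely many lattices}

Let $L_1,\dots,L_n\subseteq\RR^d$ be lattices of the same volume. Kolountzakis \cite{K97} proved two existence results for them. If the sum $L_1+\dots+L_n$ is direct, there is a bounded common fundamental domain, possibly non-measurable. If the sum $L_1^*+\dots+L_n^*$ of the duals is direct, there is a measurable set, possibly unbounded, which tiles with every $L_i$. Han and Wang \cite{HW} removed the hypothesis from the second result when $n=2$.

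Boundedness and measurability were first obtained together, for any two lattices, by Grepstad and Kolountzakis \cite{GK}, who used \cite{EGKL}. Spyridakis \cite{Spy} then obtained a bounded measurable set which is exactly a fundamental domain of both. These proofs depend on matchings in bipartite graphs. Three lattices need not have any common fundamental domain \cite{K97}. Loukaki and Spyridakis \cite{LS} raise the question of bounded measurable ones for three lattices and settle it when the sum is discrete.

Our main result treats any number of lattices and gives a more regular set. Recall that a bounded set is \emph{Jordan measurable} if its boundary has measure zero.

\begin{theorem}\label{th:main}
Let $L_1,\dots,L_n\subseteq\RR^d$ be lattices of the same volume. Suppose that $n=2$ or that the sum $L_1+\dots+L_n$ is direct. Then there is a bounded, Jordan measurable $E\subseteq\RR^d$ which meets every coset of every $L_i$ exactly once.
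\end{theorem}

For $d\ge2$ the sum is direct for almost every $n$-tuple of lattices of volume one. In the plane the dual of such a lattice is its rotation by $90^\circ$, so the two hypotheses of \cite{K97} coincide. In the plane, therefore, the measurable tile of \cite{K97} can always be taken bounded.

One might hope that this remains true in every dimension, or even that a measurable common tile can always be replaced by a bounded one. Both statements are false.

\begin{theorem}\label{th:no}
\textup{(a)} No bounded measurable set tiles with the three rotations of $\ZZ^2$ by $0^\circ$, $30^\circ$ and $60^\circ$.

\textup{(b)} There are five lattices in $\RR^4$ of the same volume, whose duals have a direct sum, such that no bounded measurable set tiles with all five. By \cite{K97}, an unbounded measurable set does.
\end{theorem}

Nor can Jordan measurable sets be replaced by polytopes, even for two lattices.

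\begin{theorem}\label{th:poly}
Let $A\in SL_2(\RR)$, and suppose that $1$ and the four entries of $A$ are linearly independent over $\QQ$. Then no finite union of polygons tiles with both $\ZZ^2$ and $A\ZZ^2$.
\end{theorem}

We do not characterize the families with a non-direct sum which have a bounded measurable common tile. In particular we do not know if Theorem \ref{th:no}(b) has an analogue in $\RR^3$.

The first step towards Theorem \ref{th:main} is to solve the problem with negative multiplicities allowed.

\begin{theorem}\label{th:int}
If $L_1,\dots,L_n\subseteq\RR^d$ have the same volume and a direct sum, there is a bounded, compactly supported, Riemann integrable $g:\RR^d\to\ZZ$ with $\sum_{\ell\in L_i}g(x+\ell)=1$ for all $x$ and all $i$.
\end{theorem}

We then use $g$ to cut the problem into finite problems on partial Latin hypercubes, each of which satisfies the necessary divisibility conditions. These are solved by a theorem of Keevash on designs.

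\subsection{An application to Weyl--Heisenberg orthogonal bases}

If $E$ tiles with $L_j$, the exponentials with frequencies in $L_j^*$ are an orthogonal basis of $L^2(E)$. As in \cite{HW,GK}, it follows that for the set of Theorem \ref{th:main} each of the $n^2$ systems
\[
\{e^{2\pi i\lambda\cdot x}\one_E(x-\ell):\ \ell\in L_k,\ \lambda\in L_j^*\},\qquad 1\le j,k\le n,
\]
is an orthogonal basis of $L^2(\RR^d)$. One compactly supported, Riemann integrable window thus serves all these time-frequency lattices.

\subsection{Some notation}

We write $e(t)=e^{2\pi it}$, and $|x|$ for the maximum norm on $\RR^d$. In \S\ref{s:int} and \S\ref{s:direct} we assume that $n\ge2$, that $\vol L_i=1$ and that $G=L_1\oplus\dots\oplus L_n$ is direct. This forces $d\ge2$.

Fix a basis $\Sigma_i$ of $L_i$, with half-open fundamental parallelepiped $P_i$. The bases identify $G$ with $\ZZ^{nd}$, and $\|\gamma\|$ is the maximum norm in these coordinates. An \emph{orbit} is a coset of $G$. The \emph{distance} of two points of an orbit always means $\|x-y\|$, and different orbits are infinitely far apart. Let $\pi_i:\RR^d\to T_i=\RR^d/L_i$ be the projection. The group $G/L_i$ acts freely on $T_i$, and distances in $T_i$ are defined in the same way. Put
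\[
\partial_ih(v)=\sum_{\pi_ix=v}h(x),\qquad \Delta_\gamma h=h-h(\cdot-\gamma).
\]
Together the $\partial_ih$ form a function $\partial h$ on the disjoint union $T$ of the $T_i$. We must solve $\partial\one_E=1$.

A \emph{potential} is a family of functions $w=(w_b)$, indexed by $b\in\Sigma_1\times\dots\times\Sigma_n$, and
\[
Dw=\sum_b\Delta_{b_1}\cdots\Delta_{b_n}w_b.
\]
If $w$ has bounded support then $\partial Dw=0$.

A function on $\RR^d$ or $T_i$ is \emph{Jordan} if it takes finitely many values and is locally constant at almost every point. A set is Jordan if its indicator is. A \emph{local rule} defines a value at $x$ from the values of finitely many given functions at finitely many fixed translates of $x$. A local rule applied to Jordan functions produces a Jordan function. For example, every bounded Jordan set has a maximal $r$-separated subset (distances $>r$) which is Jordan. To see this, cut the set into finitely many Jordan cells, so small that each is $r$-separated, and go through the cells greedily.

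\medskip
\noindent{\bf Plan.} Theorem \ref{th:int} is proved in \S\ref{s:int} and the direct case of Theorem \ref{th:main} in \S\ref{s:direct}. Arbitrary pairs of lattices and Theorem \ref{th:poly} are treated in \S\ref{s:two}. The proof of Theorem \ref{th:no}, in \S\ref{s:no}, is independent of the rest.

\section{Integer-valued common tiles when the sum is direct}\label{s:int}

We first solve the problem on each orbit and then glue the solutions along a nested family of finite sets. This scheme comes from the rounding of flows by Marks and Unger \cite{MU}, in the Jordan measurable form of M\'ath\'e, Noel and Pikhurko \cite{MNP}. The following lemma takes the place of the integrality theorem for flows.

\subsection{A single orbit}

A function on an orbit has \emph{width} $\rho$ if it vanishes where $|x|>\rho$. Let $D_k$ be defined like $D$, using only $L_1,\dots,L_k$. Thus $D_0$ is the identity and $D_n=D$.

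\begin{lemma}\label{lm:orbit}
For every $\rho$ there is $C$ such that the following hold on every orbit $X$, for $0\le k\le n$.

\textup{(a)} If $h$ has values in $\RR$ or in $\RR/\ZZ$, has width $\rho$, and $\partial_ih=0$ for $i\le k$, then $h=D_kw$ for some $w$ of width $C$ with values in the same group.

\textup{(b)} If $w$ is real, of width $\rho$, $|w|\le\rho$, and $D_kw$ is integer-valued, then $D_kw=D_kz$ for an integer-valued $z$ of width $C$ with $|z|\le C$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Assume the lemma for $k<n$ and put $j=k+1$. Below, ``narrow'' and ``bounded'' refer to bounds on the width and on the values which depend only on $\rho$ and the lattices.

The basis $\Sigma_j$ makes each coset of $L_j$, in $X$ or in $X/L_i$ with $i\le k$, the vertex set of a copy of the cubical grid of $\RR^d$. A $q$-chain is a family of functions indexed by the $q$-subsets of $\Sigma_j$. The boundary operator $\bd$ is built from the $\Delta_b$, $b\in\Sigma_j$, with $\bd u=\sum_b\Delta_bu_b$ on $1$-chains. It commutes with $D_k$ and with $\partial_1,\dots,\partial_k$. We use three facts.

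(i) A narrow $q$-cycle with $q\ge1$, or a narrow function $h$ with $\partial_jh=0$, is the boundary of a narrow chain, which may be taken bounded if the data are real and bounded. Indeed, on each coset the support lies in a box of bounded size, and boxes are contractible. The same is true with any $L_i$ in place of $L_j$.

(ii) If supports are unrestricted, every $q$-cycle with $q<d$ is a boundary, and a $d$-cycle is constant on each coset. This is the locally finite homology of $\RR^d$.

(iii) Let $i\le k$ and let $D_k^{i}$ be $D_k$ with the lattice $L_i$ left out. Apply the case $q=0$ of (ii) to each of the remaining lattices in turn. It shows that every function $\psi$ on $X/L_i$ equals $D_k^{i}\varphi$ for some $\varphi$ on $X/L_i$, which can be taken $L_j$-invariant if $\psi$ is. The function $\beta=D_k^{i}(\varphi\one_{P_i})$ on $X$ is narrow, with $\partial_i\beta=\psi$ and $\partial_l\beta=0$ for the other $l\le k$. Hence $\partial_1\beta,\dots,\partial_k\beta$ can be prescribed arbitrarily with $\beta$ narrow.

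To prove (a) for $j$, write $h=\bd u$ by (i). Each $\partial_iu$, $i\le k$, is a $1$-cycle, and so a boundary because $d\ge2$. By (iii) there is a narrow $2$-chain $\beta$ with $\partial_i(u-\bd\beta)=0$ for all $i\le k$. Since $h=\bd(u-\bd\beta)$, it remains to apply (a) for $k$ to the components of $u-\bd\beta$.

To prove (b) for $j$, call a real chain \emph{tame} if its components are images under $D_k$ of bounded narrow families. We are given an integer-valued function $\bd u$ with $u$ tame. It suffices to find a tame $1$-cycle $c$ with $c\equiv u\bmod1$, for then $\bd u=\bd(u-c)$, and (b) for $k$ applies to $u-c$.

By (i), $u\equiv\bd\beta\bmod 1$ for a narrow $2$-chain $\beta$ with values in $\RR/\ZZ$. Each $\partial_i\beta$, $i\le k$, is a $2$-cycle. If $d\ge3$, by (ii) and (iii) we can subtract a narrow boundary from $\beta$ and make all these cycles zero. Then (a) for $k$, with a potential lifted to $[0,1)$, shows that $\beta$ is the reduction of a tame chain $\beta''$. Take $c=\bd\beta''$.

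If $d=2$, each $\partial_i\beta$ is $L_j$-invariant. Take $L_j$-invariant $\varphi_i$ for it as in (iii), lift the values to $[0,1)$, and put $\beta'=\sum_{i\le k}D_k^{i}(\varphi_i\one_{P_i})$. For $b\in\Sigma_j$ the family
\[
\Delta_b(\varphi_i\one_{P_i})=\varphi_i\,\Delta_b\one_{P_i}
\]
is bounded, narrow and annihilated by $\partial_i$. By (i) for $L_i$, the chain $\bd\beta'$ is therefore tame. As before, $\beta-\beta'\bmod1$ is the reduction of a tame chain $\beta''$. Take $c=\bd\beta'+\bd\beta''$.
\end{proof}

The function $f_0=\one_{P_1}*\dots*\one_{P_n}$ is continuous, vanishes for $|x|>\rho_0$, say, and satisfies $\partial f_0=1$. Let $C_1$ be the constant of Lemma \ref{lm:orbit} for $\rho=\rho_0+1$. Applying (a) to $f_0\bmod1$ we can write, on each orbit,
\begin{equation}\label{eq:std}
f_0=s+Dw,\qquad s\text{ integer-valued},\quad |w|\le\tfrac12,\quad w\text{ of width }C_1.
\end{equation}
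Call an integer-valued function $s$ on an orbit \emph{standard} if $f_0-s=Dw$ with $|w|\le1$ and $w$ of width $C_1+1$. Standard functions satisfy $\partial s=1$ and have uniformly bounded values and width. By (b), two standard functions on the same orbit differ by $Dz$, where $z$ is an integer potential whose values and width are bounded by a constant $C_2$.

\begin{lemma}\label{lm:local}
Let $F\subseteq G$ be finite. For each $x\in P_1$ one can choose a standard function $s_x$ on $x+G$ so that $x\mapsto(s_x(x+\gamma))_{\gamma\in F}$ is Jordan.
\end{lemma}

\begin{proof}
By compactness it suffices to show that one pattern on $F$ serves all $x=x_0+y$ close to a given $x_0$. We work on the orbit of $x_0$, with $s,w$ as in \eqref{eq:std}. The real functions of width $\rho_0+1$ annihilated by $\partial$ form a Fr\'echet space under pointwise convergence. So do the potentials of width $C_1$ which $D$ maps into that space. By Lemma \ref{lm:orbit}(a) and the open mapping theorem, $D$ is an open map between them. Hence for small $y$ we have $f_0(\cdot+y)-f_0=Dv$, where $v$ has width $C_1$ and $|v|\le\frac12$ within distance $1$ of $x_0+F$.

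Choose an integer potential $z$ with $|w+v-z|\le1$, vanishing wherever $|w+v|\le1$. Then $s+Dz$ agrees with $s$ on $x_0+F$, and its translate by $y$ is standard.
\end{proof}

\subsection{Proof of Theorem \ref{th:int}}

Let $N(p,r)$ be the finite set of points at distance at most $r$ from $p\in T_1$. Put $r_k=100^k$ and let $W_k\subseteq T_1$ be a maximal $10r_k$-separated Jordan set. Comparing the sizes of balls, we see that $U_k=\bigcup_{p\in W_k}N(p,r_k/2)$ has measure at least $20^{-(n-1)d}$. After a translation of $W_k$, found by averaging, $U_k$ covers at least this proportion of the complement of $U_1\cup\dots\cup U_{k-1}$. So the interiors of the $U_k$ cover almost all of $T_1$.

For $p\in W_k$ we define a \emph{piece} of level $k$ with centre $p$. Start with $N(p,r_k)$ and, for $l=k-1,\dots,1$ in turn, add all balls $N(p',3r_l)$, $p'\in W_l$, which meet the current set. The steps below level $l$ extend the set by a distance less than $r_l/10$. This has two consequences:
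\begin{itemize}
\item the piece lies between $N(p,r_k)$ and $N(p,1.1r_k)$;
\item if $p'$ is the centre of another piece, of level $l\le k$, then $N(p',2r_l)$ is contained in the piece or is disjoint from it.
\end{itemize}
Thus any two pieces are nested or disjoint. Define the \emph{rim} of a piece $Q$ as the set of $v$ for which $N(v,1)$ meets both $Q$ and its complement. Different pieces have disjoint rims. From now on we identify subsets of $T_1$ with their preimages in $\RR^d$.

By Lemma \ref{lm:local}, give each piece $Q$ of level $k$ a standard function $s_Q$ on its orbit, whose pattern on $N(p,2r_k)$ is a Jordan function of the centre $p$. Choose also an arbitrary standard function $s_X$ on every orbit $X$. Let $Q^+$ be the smallest piece strictly containing $Q$, or the whole orbit if there is none. Let $z_Q$ be the first, in a fixed ordering of the finitely many patterns, of the integer potentials with values and width bounded by $C_2$ for which $Dz_Q=s_Q-s_{Q^+}$ on $N(p,2r_k)$. The functions
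\[
\kappa_Q=D(\one_Qz_Q)-\one_Q(s_Q-s_{Q^+})
\]
have uniformly bounded values and width, and $\kappa_Q$ vanishes off the rim of $Q$. Let $Q(x)$ be the smallest piece containing $x$, or the orbit of $x$ if there is none, and put
\[
g(x)=s_{Q(x)}(x)+\sum_Q\kappa_Q(x).
\]
This is a bounded integer-valued function of bounded support. On a piece $P$, away from its rim, telescoping gives
\begin{equation}\label{eq:tele}
g=s_P+\sum_{Q\subsetneq P}D(\one_Qz_Q).
\end{equation}
If some point of an orbit $X$ lies in infinitely many pieces, these exhaust $X$, and \eqref{eq:tele} gives $\partial g=1$ on $X$. Otherwise $g=s_X+\sum_QD(\one_Qz_Q)$ on $X$, the sum being locally finite, and again $\partial g=1$.

Finally, \eqref{eq:tele} shows that on $U_k$ the function $g$ is given by a local rule from the Jordan data of levels at most $k$. So $g$ is locally constant at almost every point. It is therefore Jordan, and in particular Riemann integrable.
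\qed

\section{Bounded common fundamental domains when the sum is direct}\label{s:direct}

\subsection{Two finite results}

A \emph{line} in direction $j$ in a product of sets is obtained by fixing all coordinates but the $j$th. The value of the $j$th coordinate is the \emph{position} on the line. The \emph{faces} of $B=V_1\times\dots\times V_n$ are the sets $\prod_{j\ne i}V_j$, regarded as disjoint, and $\pi_i$ is the projection onto the $i$th face. If $A$ is a subset of the union of the faces, a \emph{clique} of $A$ is a point $x\in B$ with $\pi_ix\in A$ for all $i$.

\begin{theorem}[Keevash {\cite[Theorem 5.15]{KeeC}, \cite[Theorem 7.6]{KeeII}}]\label{th:kee}
For each $n\ge2$ there is $s$ such that for each $\omega>0$ there are $\varepsilon>0$ and $m_0$ with the following property. Let $V_1,\dots,V_n$ have size $m\ge m_0$, and let $A$ be a subset of the union of the faces such that:
\begin{itemize}
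\item[(a)] whenever all coordinates but the $i$th and $j$th are fixed, the resulting lines in the $i$th and $j$th faces contain equally many points of $A$;
\item[(b)] for any at most $s$ lines in the faces, all in the same direction, there are at least $\omega m$ positions at which all of them have a point of $A$;
\item[(c)] the cliques can be given weights in $[\omega/m,1/(\omega m)]$ so that the cliques projecting to any given point of $A$ have total weight within $\varepsilon$ of $1$.
\end{itemize}
Then there is a set of cliques whose projections cover each point of $A$ exactly once.
\end{theorem}

This is the case of the cited theorem in which one decomposes into copies of the complete $(n-1)$-graph on $n$ vertices, inside the complete $n$-partite complex. Condition (a) gives the divisibility conditions by summation, (b) gives extendability by embedding one vertex at a time, and (c) is regularity. For $n=2$ the statement is trivial.

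The next lemma will let us achieve (a) exactly. The moves in its proof are the octahedral ones from the theory of integral designs \cite{GJ}, applied by a random greedy process as in Keevash's work.

\begin{lemma}\label{lm:exch}
Given $r\ge1$ and $c,\eta>0$, the following holds for small enough $\varepsilon>0$ and large enough $m$. Let $I=I_1\times\dots\times I_r$ with $cm\le\#I_l\le m$, and let $X^+,X^-\subseteq I$ be disjoint. Suppose that, whenever at most $2^r$ distinct parallel lines are each given a sign, there are at least $cm$ positions at which each of them has a point of the set $X^\pm$ of its sign.

If all line sums of $u:I\to\ZZ$ are at most $\varepsilon m$ in absolute value, then there are $Y^\pm\subseteq X^\pm$, with at most $\eta m$ points on each line, such that $\one_{Y^+}-\one_{Y^-}$ has the same line sums as $u$.
\end{lemma}

\begin{proof}
Implied constants depend only on $r$ and $c$, and we may assume that $\eta$ is small in terms of these. If $S_l$ is a linear operator in the $l$th variable which preserves sums, for each $l$, then
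\begin{equation}\label{eq:move}
u\longmapsto u-(1-S_1)\cdots(1-S_r)u
\end{equation}
preserves all line sums. Taking for $S_l$ the average, we get a real function $\bar u=O(\varepsilon)$ with the line sums of $u$. Order each $I_l$. Then $u-\bar u=\nabla W$, where $\nabla$ is the mixed backward difference in all $r$ variables and $W$ is the iterated partial sum. As $W$ vanishes whenever a coordinate takes its last value,
\[
u_1=u-\nabla\lfloor W\rfloor=\bar u+\nabla\{W\}
\]
is an integer function with the line sums of $u$. Its sum over any product of intervals is within $2^r$ of that of $\bar u$.

Fix a large integer $q$ and take $\varepsilon\le q^{-r}$. Cut each $I_l$ into consecutive intervals of lengths between $q$ and $2q$. In the block with indices $(k_1,\dots,k_r)$, mark in each of the $r$ intervals the position numbered $k_1+\dots+k_r\bmod q$. Apply \eqref{eq:move} to $u_1$ in each block, with $S_l$ moving all mass to the marked position. The result $u_2$ is integer-valued, is $O(1)$, and is supported on points with a marked coordinate. Along a line, each of the fixed coordinates is marked in only one block out of $q$. So the sum of $|u_2|$ on any line is $O(m/q)$ when $m$ is large.

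Write $u_2$ as a sum of $\sum|u_2|$ signed unit masses $\sigma\delta_x$ and treat them one at a time. For $x'\in I$ and $S\subseteq\{1,\dots,r\}$, let $x^S$ have the coordinates of $x'$ in $S$ and those of $x$ elsewhere. By \eqref{eq:move} we may replace $\sigma\delta_x$ by
\[
\sigma\sum_{S\ne\emptyset}(-1)^{\#S+1}\delta_{x^S}.
\]
Choose $x'$ uniformly at random, subject to these points being distinct, not used before, and each in the set $X^\pm$ given by its sign. Stop if some line has more than $\eta m$ used points.

Choosing the coordinates of $x'$ successively, we see that before we stop there are at least $(cm-1)^r-2^r\eta m^r\ge(cm)^r/2$ choices. Fix a line in direction $l$ and a set $S$, and put $a=\#(S\setminus\{l\})$. The point $x^S$ can fall on the line only if $x$ agrees with the line outside $S\cup\{l\}$. This holds for $O(m^{a+1}/q)$ of the masses, and for each of them the conditional probability is $O(m^{-a})$. Each step puts at most two points on the line. So the number of used points on it is dominated by twice a sum of independent Bernoulli variables with total mean $O(m/q)$. If $q$ is large in terms of $\eta$, Chernoff's inequality and a union bound over the lines show that with positive probability the stopping condition is never met. The used points then form $Y^\pm$.
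\end{proof}

\subsection{A positive common tile}

Let $R$ be a large even integer, $m=(2R+1)^d$ and $K=[-R,R]^d$. In the rest of this section the constants $a,c,C>0$ and the implied constants do not depend on $R$. Write $h\sim h'$ if $h-h'=Dw$ for a real Jordan potential $w$ supported in $|x|=O(R)$. By telescoping, $\Delta_{\ell_1}\cdots\Delta_{\ell_n}h\sim0$ whenever $\ell_i\in L_i$, $|\ell_i|=O(R)$, and $h$ is Jordan and supported in $|x|=O(R)$.

\begin{lemma}\label{lm:smooth}
For large $R$ there are Jordan functions $g\sim f$, supported in $aK$ for a constant $a\ge1$, such that $g$ is integer-valued, $\partial g=1$, and
\[
-o(1/m)\le f\le C/m\ \text{ everywhere},\qquad f\ge c/m\ \text{ on }K.
\]
\end{lemma}

\begin{proof}
Fix a smooth, compactly supported $F\ge0$ with integral $1$ which is positive on $[-1,1]^d$. There is a finite sum $\kappa=\sum c_k\delta_{y_k}$, with $c_k\in\ZZ$ and $y_k\in\RR^d$, which has the same moments as $F$ in degrees less than $n$. Indeed, $(\delta_{v_1}-\delta_0)*\dots*(\delta_{v_r}-\delta_0)$ annihilates polynomials of degree less than $r$, and acts on forms of degree $r$ as the derivative in the directions $v_1,\dots,v_r$. These are arbitrary real vectors, so we can start from $\delta_0$ and correct the degrees $1,\dots,n-1$ in turn. With $g_0$ the function of Theorem \ref{th:int}, put $g=\sum c_kg_0(\cdot-Ry_k)$. Then $\partial g=\sum c_k=1$.

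Let $\mu_i$ be the probability measure on $L_i$ with weights proportional to $F(\ell/R)$. Since $\partial_ig_0=1$, we have $g_0*\mu_i(x)=R^{-d}(F(x/R)+o(1))$ uniformly. Further convolutions are Riemann sums, so
\[
f_1:=g-g*(\delta_0-\mu_1)*\dots*(\delta_0-\mu_n)=R^{-d}\bigl(F_1(x/R)+o(1)\bigr),
\]
where $F_1=\kappa-\kappa*(\delta_0-F)^{*n}$. Also $f_1\sim g$.

The test function $F-F_1$ has vanishing moments in degrees less than $n$, so it is a sum of $n$th derivatives of test functions. As each $\Sigma_i$ spans $\RR^d$, we may write it as $\sum_b(b_1\cdot\nabla)\cdots(b_n\cdot\nabla)\psi_b$. Let $w_b$ be a step function, supported in $|x|=O(R)$ and uniformly within $R^{-d-1}$ of $R^{n-d}\psi_b(x/R)$. Then $f=f_1+Dw$ equals $R^{-d}(F(x/R)+o(1))$.
\end{proof}

We also need to move a function $h$, supported in $|x|=O(R)$, into $K$. Split $h$ according to orthants. For the part $h'$ in the orthant with sign vector $\sigma$, choose $\ell_i\in L_i$ with $\ell_i=-\sigma R/(2n)+O(1)$, and replace $h'$ by $h'-\Delta_{\ell_1}\cdots\Delta_{\ell_n}h'$. This is a signed sum of translates of $h'$ by the non-empty subsums of $\ell_1+\dots+\ell_n$. If $h$ was supported in $|x|\le\rho$, with $\rho\ge R$, the new function is supported in $|x|\le\rho-R/(3n)$. After $O(1)$ repetitions we obtain a function $\Psi h\sim h$, supported in $K$, of the form
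\begin{equation}\label{eq:psi}
\Psi h=\sum_k\pm(h\one_{J_k})(\cdot-\gamma_k).
\end{equation}
There are $O(1)$ terms, the $J_k$ are products of intervals, and $\gamma_k\in G$ with $\|\gamma_k\|=O(R)$. These data depend on $h$ only through the bound on its support.

\subsection{Boxes}

Let $Z\subseteq aK$ be a maximal $R/2$-separated Jordan set. The \emph{box} with centre $z\in Z$ is $B=\{x:\|x-z\|\le R\}$. It is a product of $n$ sets of size $m$, and its faces are the sets $\pi_iB\subseteq T_i$. Any set of diameter $O(R)$ in an orbit contains $O(1)$ centres. The points of a coset of $L_i$ with $|x|=O(R)$ form such a set, so each $v\in T$ lies in $O(1)$ faces.

Order the centres in each orbit lexicographically. The \emph{home} of $x\in aK$ is the first box containing $x$. The home of $v\in T_i$ is the first box whose centre projects to within distance $R/2$ of $v$. Both exist by the maximality of $Z$. Let $\chi_B$ be the indicator of the points, in $aK$ or in $T$, whose home is $B$.

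Put $U=\sum_B\one_B$. Both $U$ and $\Psi U$ are $O(1)$. For a small constant $\theta>0$ define
\[
F_B=\frac\theta m\one_B+\chi_B\Bigl(f-\frac\theta m\Psi U\Bigr).
\]
Since $\Psi U$ is supported in $K$, Lemma \ref{lm:smooth} gives $c/m\le F_B\le C/m$ on $B$, with new constants. Moreover $\sum_BF_B\sim g$, say
\[
g-\sum_BF_B=Dw.
\]
Thus the functions $p_B=\partial F_B$ add up to $1$ on $T$, and $p_B\ge c$ on the faces of $B$.

\subsection{A partition of $T$ among the boxes}

We describe the next choices as independent random ones. Only finitely many are involved in any event we consider, and we will afterwards make all of them by a local rule.
\begin{itemize}
\item Round each value of $w$ up or down to an integer, without bias. Call the result $\widetilde w$.
\item For each $B$ and $x\in B$ take $t_B(x)\in\{0,1\}$ with mean $F_B(x)$.
\item Assign each $v\in T$ to a box, taking $B$ with probability $p_B(v)$. Let $A_B$ be the set assigned to $B$.
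\item Label each $v\in T$ with a uniformly random ordered pair of boxes whose faces contain $v$.
\end{itemize}
Put
\begin{equation}\label{eq:h}
h=g-D\widetilde w-\sum_Bt_B=D(w-\widetilde w)+\sum_B(F_B-t_B),\qquad g_B=t_B+\chi_B\Psi h.
\end{equation}
Each $g_B$ is integer-valued and supported on $B$, and $\sum_B\partial g_B=\partial g=1$. So the errors $u_B=\partial g_B-\one_{A_B}$ add up to zero. Writing $u_{B,H}=\chi_Hu_B$ for boxes $H\ne B$, we get
\begin{equation}\label{eq:err}
u_B=\sum_{H\ne B}(u_{B,H}-u_{H,B}).
\end{equation}

Call $(B,H,i)$ a \emph{junction} if $H\ne B$ and $H$ is the home of a point of $\pi_iB$. Each box takes part in $O(1)$ junctions. At a junction, $I=\pi_iB\cap\pi_iH$ is a product of $n-1$ sets of size at least $(R/2)^d$, and it supports the restriction of $u_{B,H}$ to $T_i$. Among the points of $I$ labelled $(B,H)$, let $X^+$ consist of those in $A_H$ and $X^-$ of those in $A_B$. Finally, for $x\in B$ put
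\[
y_B(x)=F_B(x)\Big/\prod_ip_B(\pi_ix).
\]
These weights lie between two positive constant multiples of $1/m$.

\begin{lemma}\label{lm:choice}
For large $R$ the choices can be made in a Jordan way so that, for every box $B$:
\begin{itemize}
\item[(1)] at each junction $(B,H,i)$ the line sums of $u_{B,H}$ are $O(mR^{-1/4})$;
\item[(2)] at each such junction $X^\pm$ satisfy the hypothesis of Lemma \ref{lm:exch}, with $c$ independent of $R$;
\item[(3)] $A_B$ satisfies condition \textup{(b)} of Theorem \ref{th:kee}, with $\omega$ independent of $R$;
\item[(4)] for every $i$ and $v\in\pi_iB$, the sum of $y_B(x)$ over the $x\in B$ with $\pi_ix=v$ and $\pi_jx\in A_B$ for all $j\ne i$ is within $R^{-1/4}$ of $1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that for each $B$ the probability that one of (1)--(4) fails is $o(1)$, uniformly in $B$. There are $R^{O(1)}$ individual conditions. In (2) and (3) the positions succeed independently, with probability bounded below. In (4) we have a sum of $m$ independent terms of size $O(1/m)$, with mean $\partial F_B(v)/p_B(v)=1$. The Chernoff--Hoeffding inequality handles these three cases.

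In (1), a line in direction $j$ lies in the projection of a coset of $L_i+L_j$. The contribution of $\chi_H(\partial t_B-\one_{A_B})$ to the line sum is a sum of bounded independent variables, with mean zero and variance $O(m)$. By \eqref{eq:psi} the rest of the line sum is $\sum_x\varphi(x)h(x)$, where $\varphi$ is a non-random signed sum of $O(1)$ indicators. Each is the indicator of a set of diameter $O(R)$ in a coset of $L_i+L_j\cong\ZZ^{2d}$, and this set is a Boolean combination of $O(1)$ half-spaces.

Insert the second expression for $h$ in \eqref{eq:h}. The terms $F_{B'}-t_{B'}$ contribute mean zero and variance $O(m^2/m)$. In the term $D(w-\widetilde w)$ we sum by parts. Every summand of $D$ contains a difference along a basis vector of $L_i$, and such a difference of $\varphi$ is non-zero at only $O(R^{2d-1})$ points. So this term is a sum of $O(R^{2d-1})$ bounded independent variables of mean zero. By Bernstein's inequality, each of the three contributions exceeds $R^{d-1/4}$ in absolute value with probability $O(\exp(-cR^{1/2}))$.

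We now use the method of conditional probabilities. Attach the variables at $v\in T$ to the home of $v$, and those at $x\in\RR^d$ to the home of $\pi_1x$. The event that $B$ fails depends only on variables attached to boxes within distance $O(R)$ of $B$. Hence the variables of one box affect at most $C$ such events. By removing maximal separated sets from $Z$ repeatedly, colour the boxes with $O(1)$ colours, in a Jordan way, so that no event involves two boxes of one colour.

Treat the colours in turn. For each box of the current colour, fix its variables at the first value for which none of the conditional failure probabilities grows by a factor greater than $2C$. Such a value exists by Markov's inequality, and boxes of the same colour do not interfere. At the end every conditional failure probability is at most $(2C)^{O(1)}o(1)<1$, and hence is $0$. All the probabilities are determined by finitely many values of Jordan functions, so this is a local rule.
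\end{proof}

\subsection{Proof of Theorem \ref{th:main} for a direct sum}

Fix a small $\eta>0$, then take $R$ large, and make the choices of Lemma \ref{lm:choice}. At each junction $(B,H,i)$ apply Lemma \ref{lm:exch} to $u_{B,H}$. Move $Y^+$ from $A_H$ to $A_B$, and $Y^-$ from $A_B$ to $A_H$. The labels ensure that different junctions move different points. We obtain a new partition $(A_B')$ of $T$, with $A'_B$ contained in the faces of $B$.

By \eqref{eq:err}, $\one_{A_B'}$ has the same line sums as $\partial g_B$. The two line sums compared in Theorem \ref{th:kee}(a) are therefore both equal to the sum of $g_B$ over one coset of $L_i+L_j$. So (a) holds for $A_B'$.

On every line, $A_B'$ differs from $A_B$ in $O(\eta m)$ points. Hence, for small $\eta$, properties (3) and (4) give (b) and (c), with $\omega$ independent of $\eta$ and $R$, and with error $O(\eta)+R^{-1/4}$ in (c). We may thus choose $\eta$ and $R$ so that Theorem \ref{th:kee} applies to every $A_B'$. It gives $E_B\subseteq B$ with $\partial\one_{E_B}=\one_{A_B'}$.

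The sets $E_B$ are disjoint, because their projections are. Their union $E$ is bounded and satisfies $\partial\one_E=1$ everywhere. If we always take the first admissible choice of $Y^\pm$ and of $E_B$, then $E$ is given by a local rule, and so it is Jordan measurable.
\qed

\section{Two lattices in the general case}\label{s:two}

\subsection{End of the proof of Theorem \ref{th:main}}

Let $n=2$. We use induction on $d$ and the super-lattice device of \cite[\S3]{GK}. If $H=L_1\cap L_2$ is trivial, the sum is direct and we are done. Otherwise let $W$ be the linear span of $H$. In $\RR^d/H$ the groups $\Gamma_i=L_i/H$ have a direct sum. Let $t_i$ be the order of the finite group $\Theta_i=(L_i\cap W)/H$.

The group $\Theta_1\oplus\Gamma_2$ is the image of the lattice $(L_1\cap W)+L_2$. Using a fundamental parallelepiped of this lattice, we get a Jordan map $u_1:\RR^d/H\to\Theta_1$ with
\[
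u_1(x+\theta+\gamma)=u_1(x)+\theta\qquad(\theta\in\Theta_1,\ \gamma\in\Gamma_2).
\]
Define $u_2$ symmetrically.

If $W=\RR^d$, which includes the case $d=1$, then $\Theta_i=\Gamma_i$ and $t_1=t_2$. Choose bijections $\phi_i:\Theta_i\to\ZZ/t_1\ZZ$. The set $E'=\{x:\phi_1(u_1(x))+\phi_2(u_2(x))=0\}$ meets each coset of $\Gamma_1$ and of $\Gamma_2$ once.

If $W\ne\RR^d$, let $p$ be the projection onto $\RR^d/W$. Then $pL_i$ is a lattice, and $\vol L_i=\vol H\cdot\vol(pL_i)/t_i$. So any super-lattices $\Lambda_i\supseteq pL_i$ of index $t_i$ have equal volumes. By induction they have a bounded, Jordan measurable, common fundamental domain $F$. Let $\phi_i$ map $\Theta_i$ bijectively onto a set of coset representatives of $pL_i$ in $\Lambda_i$, and put
\[
E'=\{x\in\RR^d/H:\ p(x)+\phi_1(u_1(x))+\phi_2(u_2(x))\in F\}.
\]
As $x$ runs through a coset of $\Gamma_1$, the value $u_2(x)$ is constant, while $(p(x),u_1(x))$ runs once through the product of a coset of $pL_1$ with $\Theta_1$. The sum above therefore runs once through a coset of $\Lambda_1$, and falls in $F$ exactly once. The same holds for $\Gamma_2$.

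In both cases, lift $E'$ to $P_H+W^\perp$, where $P_H$ is a fundamental parallelepiped of $H$ in $W$. The lift is bounded and Jordan measurable, and it is a fundamental domain of $L_1$ and of $L_2$.
\qed

\subsection{Proof of Theorem \ref{th:poly}}

We use an additive invariant of Hadwiger type. A related failure of equidecomposability by polytopes appears in \cite{EGKL}.

The sum $G=\ZZ^2+A\ZZ^2$ is direct. Suppose that $x+Ay$ and $x'+Ay'$ are parallel, with $x,y,x',y'\in\ZZ^2$. Expanding their determinant and using the independence hypothesis gives
\[
x\otimes y'=x'\otimes y,\qquad \det(x,x')+\det(y,y')=0.
\]
If $\det(x,x')\ne0$, the first equation forces $y=y'=0$, which contradicts the second. So both determinants vanish, and $(x,y)$ and $(x',y')$ are dependent in $\ZZ^4$. Hence the stabilizer in $G$ of any line is cyclic or trivial.

For each direction we can therefore choose a map $\gamma:\RR^2\to G$, with $\gamma(p+g)=\gamma(p)+g$ for all $g\in G$, which is a step function on every line of that direction. Indeed, choose one line from each $G$-orbit of such lines, and let $\gamma$ vanish on a fundamental interval of its stabilizer (on the whole line, if the stabilizer is trivial). For a finite union of polygons $P$ put
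\[
\mathcal I(P)=\oint_{\partial P}\gamma(p)\otimes dp\ \in\ G\otimes_\ZZ\RR^2,
\]
using on each edge the map which belongs to its direction. This is additive under dissection. It is invariant under translation by $G$, because $\oint dp=0$. On a parallelogram spanned by a positively oriented pair $a,b\in G$ it equals $a\otimes b-b\otimes a$.

If $E$ tiles with either lattice, it can be cut up and reassembled, by translations in that lattice, into a fundamental parallelogram. So $\mathcal I(E)$ would be a non-zero element of both $\ZZ^2\otimes\RR^2$ and $A\ZZ^2\otimes\RR^2$. These are complementary summands, a contradiction.
\qed

\section{Lattices with no bounded measurable common tile}\label{s:no}

\subsection{A criterion}

Let $V=\RR^{d+2}$. Let $\iota:\RR^2\to V$ and $\rho_0,\dots,\rho_r:V\to\RR^2$ be linear maps with
\[
\rho_j(\ZZ^{d+2})=\ZZ^2,\qquad\det(\rho_j\iota)=1.
\]
Write $[u]$ for the class of $u$ in $Y=V/\iota\RR^2\cong\RR^d$, and let $L_j\subseteq Y$ be the image of $\ZZ^{d+2}\cap\ker\rho_j$. With the quotient measure on $Y$, each map $u\mapsto([u],\rho_ju)$ preserves volume, so each $L_j$ is a lattice of volume $1$. Put
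\[
\sigma_j=(\rho_j\iota)^{-1}\rho_j,\qquad\delta_j=\sigma_j-\sigma_0.
\]
Since $\delta_j\iota=0$, we regard $\delta_j$ as a map $Y\to\RR^2$. For $k\in\ZZ^{d+2}$ write
\begin{equation}\label{eq:dual}
\xi=\iota^\top k\in\RR^2,\qquad k_j=k-\sigma_j^\top\xi\in Y^*=\ker\iota^\top.
\end{equation}
As $k_j$ agrees with $k$ on $\ker\rho_j$, the vectors $k_j$ are precisely the elements of $L_j^*$. In this section $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{lm:crit}
Suppose that $L_0^*\cap L_1^*=\{0\}$, and that $\delta_1^\top\xi,\dots,\delta_r^\top\xi$ span $Y^*$ for every non-zero $\xi\in\RR^2$. Then no bounded measurable set tiles with all the $L_j$.
\end{lemma}

The first step of the proof exploits nearby zeros of the Fourier transform, as in the work on the Steinhaus problem \cite{K96,KW}. The last step is the familiar fact that Heisenberg commutation relations exclude eigenfunctions.

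\begin{proof}
Suppose that $E\subseteq Y$ is such a set. Then $\widehat{\one_E}$ vanishes on each $L_j^*\setminus\{0\}$. The first hypothesis implies that $\delta_1\ne0$, and that $\xi\ne0$ whenever $k\ne0$.

\emph{Step 1: a small gradient.} We have $k_j=0$ exactly when $k\in\rho_j^\top\ZZ^2$, and then $\xi$ lies in the lattice $(\rho_j\iota)^\top\ZZ^2$. Fix a small $\varepsilon>0$ and let $S=\{k:0<|\xi|<\varepsilon\}$. On $S$ all the $k_j$ are non-zero and the map $k\mapsto k_0$ is injective.

Let $H(k_0)$ be the supremum of the norm of the Hessian of $\widehat{\one_E}$ on the unit ball about $k_0$. All derivatives of $\widehat{\one_E}$ are in $L^2$, so Sobolev's inequality gives $\sum_{k\in S}H(k_0)^2<\infty$. For $k\in S$, the function $\widehat{\one_E}$ vanishes at $k_0$ and at each $k_j=k_0-\delta_j^\top\xi$. By Taylor's formula,
\[
|\nabla\widehat{\one_E}(k_0)\cdot\delta_j^\top\xi|\le C|\xi|^2H(k_0).
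\]
The spanning hypothesis holds uniformly on the unit circle, by compactness. It follows that
\begin{equation}\label{eq:grad}
|\nabla\widehat{\one_E}|\le C|\xi|H(k_0)\quad\text{on the segment }[k_0,k_1],\qquad k\in S.
\end{equation}

\emph{Step 2: a cocycle.} For $u\in V$ let $\Lambda_j(u)=\{s\in\RR^2:\rho_j(u+\iota s)\in\ZZ^2\}$. For every $\gamma\in\ZZ^{d+2}$ with $[u-\gamma]\in E$, draw a straight arrow from $\sigma_0(\gamma-u)$ to $\sigma_1(\gamma-u)$. The arrows have bounded length. Since $E$ tiles with $L_0$ and $L_1$, for almost every $u$ they form a bijection from $\Lambda_0(u)$ to $\Lambda_1(u)$. Let $\nu(u,t)$ be the number of arrows crossing the segment $[0,t]$ from left to right, minus the number crossing it from right to left.

Write $\rho_j=(a_j,b_j)$ and consider the periodic $1$-forms, with measures as coefficients,
\begin{equation}\label{eq:alpha}
\alpha_j=\{b_j\}\,d\lfloor a_j\rfloor-\{a_j\}\,db_j
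=b_j\,da_j-d(b_j\{a_j\})-\lfloor b_j\rfloor\,d\lfloor a_j\rfloor.
\end{equation}
We have $d\alpha_j=d\lfloor a_j\rfloor\wedge d\lfloor b_j\rfloor-da_j\wedge db_j$. So the integral of $\alpha_j$ around a generic, positively oriented triangle in the plane $s\mapsto u+\iota s$ is the number of points of $\Lambda_j(u)$ inside it, minus its area. The net number of arrows leaving the triangle is the number of points of $\Lambda_0(u)$ inside it minus that of $\Lambda_1(u)$. Hence
\[
c(u,t)=\nu(u,t)+\int_u^{u+\iota t}(\alpha_1-\alpha_0)
\]
satisfies $c(u,t+t')=c(u,t)+c(u+\iota t,t')$, for all $t,t'$ and almost all $u$. It is $\ZZ^{d+2}$-periodic in $u$, and uniformly bounded for $|t|\le1$.

\emph{Step 3: the cocycle is a coboundary, up to a constant.} Take Fourier coefficients in $u$ and compare the cocycle identities for $(t,t')$ and $(t',t)$. This gives numbers $h_k$ with
\[
\widehat c(k,t)=h_k\,(e(\xi\cdot t)-1),\qquad k\ne0.
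\]
Parseval's identity, integrated over $|t|\le1$, shows that $\sum_{|\xi|\ge\varepsilon}|h_k|^2<\infty$.

Now let $k\in S$. The integral of $\alpha_j$ depends only on $\rho_ju$, so its frequencies lie in $\rho_j^\top\ZZ^2$, and $\widehat c(k,t)=\widehat\nu(k,t)$. Unfold the sum over $\gamma$ into an integral over $v=u-\gamma\in V$, and put $y=[v]$. The arrow crosses $[0,t]$ when $\sigma_0v=-\tau t-\theta\delta_1y$ for some $\theta,\tau\in[0,1]$. In that case $k\cdot v=(k_0-\theta\delta_1^\top\xi)\cdot y-\tau\xi\cdot t$. Changing variables to $(y,\theta,\tau)$ we get
\[
\widehat\nu(k,t)=\pm\int_0^1e(\tau\xi\cdot t)\,d\tau\int_0^1\!\!\int_E\det(\delta_1y,t)\,e\bigl(-(k_0-\theta\delta_1^\top\xi)\cdot y\bigr)\,dy\,d\theta.
\]
By \eqref{eq:grad} this is $O(|\xi|H(k_0))$ for $|t|\le1$. Taking $t=\xi/|\xi|$ gives $|h_k|\le CH(k_0)$. Thus the $h_k$ are the Fourier coefficients of a real periodic function $h$, locally in $L^2$, and for every $t$
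\begin{equation}\label{eq:cob}
c(u,t)=h(u+\iota t)-h(u)+\widehat c(0,t)\quad\text{for almost all }u.
\end{equation}

\emph{Step 4: too many eigenvalues.} Put
\[
\beta(u,v)=b_1(u)a_1(v)-b_0(u)a_0(v),\qquad\Phi=e\bigl(h+b_1\{a_1\}-b_0\{a_0\}\bigr).
\]
Both $\nu$ and the integral of the last term of \eqref{eq:alpha} are integers. So \eqref{eq:cob} modulo $1$, and the definition of $\Phi$, give
\[
\Phi(u+\iota t)=\Phi(u)\,e(\beta(u,\iota t)+\lambda(t)),\qquad\Phi(u+\gamma)=\Phi(u)\,e(\beta(\gamma,u)),
\]
for $\gamma\in\ZZ^{d+2}$, where $\lambda(t)$ does not depend on $u$. For any $w\in V$ the function $\Phi_w(u)=\Phi(u+w)\overline{\Phi(u)}\,e(-\beta(u,w))$ is therefore periodic and of modulus $1$, and
\[
\Phi_w(u+\iota t)=\Phi_w(u)\,e\bigl(\beta(w,\iota t)-\beta(\iota t,w)\bigr)=\Phi_w(u)\,e(\det(t,\delta_1w)).
\]
Choosing $k$ with $\widehat{\Phi_w}(k)\ne0$, we find $\det(t,\delta_1w)=\xi\cdot t$ for all $t$. So the linear map $\delta_1$ takes only countably many values, which contradicts $\delta_1\ne0$.
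\end{proof}

\subsection{Proof of Theorem \ref{th:no}(a)}

Let $\zeta=e(1/3)$ and identify $\ZZ^4\subseteq V$ with $\ZZ[i]^2\subseteq\CC^2$. Take
\[
\iota s=(s,\zeta s),\qquad\rho_0u=u_1,\qquad\rho_1u=u_2,\qquad\rho_2u=-u_1-u_2.
\]
Then $\rho_j\iota$ is multiplication by $\zeta^j$. In the coordinate $y=u_2-\zeta u_1$ on $Y$ we have $L_j=\zeta^j\ZZ[i]$, and these are the three lattices of the theorem. They are self-dual, and $L_0\cap L_1=\{0\}$ since $\zeta\notin\QQ(i)$. Also $\delta_1y=\zeta^{-1}y$ and $\delta_2y=-\zeta y$. The ratio of these two multipliers is not real, so Lemma \ref{lm:crit} applies.
\qed

\subsection{Proof of Theorem \ref{th:no}(b)}

On $\RR^4$ let $Jx=(x_2,x_3,x_4,-x_1)$ and $N=J+J^2$. The eigenvalues of $N$ are the numbers $z+z^2$ with $z^4=-1$. They are distinct and none is real. In particular $J$, which commutes with $N$, is a polynomial in $N$.

Put $B_0=0$ and $B_jx=(x_j,(Nx)_j)$ for $1\le j\le4$. Let $U$ be a $4\times2$ matrix with columns $p,q$, and on $V=\RR^4\times\RR^2$ take
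\[
\iota s=(Us,s),\qquad\rho_j(x,s)=B_jx+s.
\]
The conditions $\det(I+B_jU)=1$ read
\begin{equation}\label{eq:vol}
(p+Nq)_j=-\det(B_jU),\qquad1\le j\le4.
\end{equation}
For small $q$ they have a real-analytic solution $p=-Nq+O(|q|^2)$. Identifying $Y$ with $\RR^4\times\{0\}$, we have
\[
\delta_j=(I+B_jU)^{-1}B_j=(I+\adj(B_jU))B_j.
\]
At $q=0$ the spanning hypothesis of Lemma \ref{lm:crit} says that $\xi_1I+\xi_2N$ is invertible for $\xi\ne0$, which is true. By compactness the hypothesis holds for all small $q$. It remains to show that $L_0^*+\dots+L_4^*$ is direct for almost every small $q$.

By \eqref{eq:dual}, $L_j^*$ consists of the functionals $x\mapsto m\cdot(x-U\delta_jx)$ with $m\in\ZZ^4$. There are countably many possible relations
\[
\sum_{j=0}^4m_j\cdot(x-U\delta_jx)=0\quad\text{for all }x,
\]
and each is analytic in $q$. So it suffices to show that a relation which holds for all small $q$ is trivial.

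Setting $q=0$ gives $\sum m_j=0$. If $M$ is the matrix with rows $m_1,\dots,m_4$, what remains is
\begin{equation}\label{eq:rel}
x\cdot(Mp+N^\top Mq)+\sum_{j=1}^4m_j\cdot U\adj(B_jU)B_jx=0.
\end{equation}
The terms of first order in $q$ give $N^\top M=MN$, and hence $J^\top M=MJ$. This implies $m_j=J^{j-1}m_1$, and in particular $M$ is symmetric. By \eqref{eq:vol}, the first term of \eqref{eq:rel} is then $-\sum_j(m_j\cdot x)\det(B_jU)$. By the formula for a bordered determinant, \eqref{eq:rel} now says that $\Omega(x,p,q)=0$, where
\[
\Omega=\sum_{j=1}^4m_j\wedge e_j\wedge n_j.
\]
Here the $e_j$ are the coordinate functionals and the $n_j$ are the rows of $N$.

The terms of second order give $\Omega(x,Nq,q)=0$ for all $x$ and $q$. If $\Omega\ne0$, then $\Omega=\det(\cdot,\cdot,\cdot,v)$ with $v\ne0$, so $Nq\in\RR q+\RR v$ for every $q\notin\RR v$. Applying this also to $q+v$, we get $Nv\in\RR q+\RR v$ for all such $q$. Then $v$ is a real eigenvector of $N$, which is impossible. Hence $\Omega=0$.

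The rows of $N$ are $e_2+e_3$, $e_3+e_4$, $e_4-e_1$ and $-e_1-e_2$. With $m_1=(\mu_1,\dots,\mu_4)$ and $e_{ijk}=e_i\wedge e_j\wedge e_k$, we compute
\[
\Omega=(\mu_3-\mu_4)e_{123}+(\mu_1+\mu_2+2\mu_4)e_{124}+(\mu_3+\mu_4)e_{134}+(\mu_2-\mu_1)e_{234}.
\]
So $m_1=0$, and all the $m_j$ vanish.
\qed

\begin{thebibliography}{EGKL25}

\bibitem[Bec89]{Beck} J.~Beck. On a lattice point problem of H.~Steinhaus. \emph{Studia Sci. Math. Hungar.}, 24:263--268, 1989.

\bibitem[EGKL25]{EGKL} M.~M. Etkind, S.~Grepstad, M.~N. Kolountzakis and N.~Lev. Bounded remainder sets, bounded distance equivalent cut-and-project sets, and equidecomposability. arXiv:2511.21148.

\bibitem[GJ73]{GJ} J.~E. Graver and W.~B. Jurkat. The module structure of integral designs. \emph{J. Combin. Theory Ser. A}, 15:75--90, 1973.

\bibitem[GK25]{GK} S.~Grepstad and M.~N. Kolountzakis. Bounded common fundamental domains for two lattices. arXiv:2507.00604.

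\bibitem[HW01]{HW} D.~Han and Y.~Wang. Lattice tiling and the Weyl--Heisenberg frames. \emph{Geom. Funct. Anal.}, 11:742--758, 2001.

\bibitem[JM02]{JM} S.~Jackson and R.~D. Mauldin. On a lattice problem of H.~Steinhaus. \emph{J. Amer. Math. Soc.}, 15:817--856, 2002.

\bibitem[Kee18]{KeeII} P.~Keevash. The existence of designs II. arXiv:1802.05900.

\bibitem[Kee19]{KeeC} P.~Keevash. Coloured and directed designs. In \emph{Building Bridges II}, Bolyai Soc. Math. Stud. 28, Springer, 2019. Numbering as in arXiv:1807.05770.

\bibitem[Kol96]{K96} M.~N. Kolountzakis. A problem of Steinhaus: can all placements of a planar set contain exactly one lattice point? In \emph{Analytic Number Theory}, Vol.~2, Birkh\"auser, 1996.

\bibitem[Kol97]{K97} M.~N. Kolountzakis. Multi-lattice tiles. \emph{Internat. Math. Res. Notices}, 1997(19):937--952.

\bibitem[KW99]{KW} M.~N. Kolountzakis and T.~Wolff. On the Steinhaus tiling problem. \emph{Mathematika}, 46:253--280, 1999.

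\bibitem[LS26]{LS} M.~Loukaki and E.~Spyridakis. Three subgroup common transversal in abelian groups. arXiv:2606.14319.

\bibitem[MNP22]{MNP} A.~M\'ath\'e, J.~A. Noel and O.~Pikhurko. Circle squaring with pieces of small boundary and low Borel complexity. arXiv:2202.01412.

\bibitem[MU17]{MU} A.~S. Marks and S.~T. Unger. Borel circle squaring. \emph{Ann. of Math.}, 186:581--605, 2017.

\bibitem[Spy26]{Spy} E.~Spyridakis. Bounded and measurable common fundamental domains for two lattices. arXiv:2602.23480.

\end{thebibliography}

\end{document}
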